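# A short proof of global-local mixing for infinite measure dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coates and Melbourne proved global-local mixing for exact infinite measure preserving maps under a tail condition, a Krickeberg mixing condition and a Jacobian condition. We give a short proof of their theorem under the same hypotheses. The idea is to average $g\circ f^n$ first over all points that visit the inducing set by time $n$, and only then over the inducing set itself. The proof treats all exponents and all observables at once and needs no convolution asymptotics. It also extends to regularly varying tails, and shows that the Jacobian condition can be dropped when the tail exponent is $1$.

## 1. Introduction

### The theorem

Let $f$ be a conservative, exact, measure-preserving transformation of a $\sigma$-finite space $(X,\mu)$ with $\mu(X)=\infty$. Let $L$ be its transfer operator, so that $\int Lv\cdot g\,d\mu=\int v\cdot g\circ f\,d\mu$ for $v\in L^1$ and $g\in L^\infty$. Fix $Y\subset X$ with $0<\mu(Y)<\infty$. The hitting time $\tau(x)=\inf\{n\ge1:f^nx\in Y\}$ is finite almost everywhere. Put
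$$Y_n=Y\cap\{\tau=n\},\qquad X_n=\{\tau=n\}\setminus Y .$$

A function $g\in L^\infty$ is *global*, with average $\bar g$, if its mean over $X_1\cup\dots\cup X_n$ tends to $\bar g$. We say that $g\in L^\infty$ *mixes to* $c$ if
$$\int v\cdot g\circ f^n\,d\mu\to c\int v\,d\mu\qquad\text{for all }v\in L^1 .$$
The map $f$ is *global-local mixing* if every global $g$ mixes to $\bar g$.

The hypotheses of Coates and Melbourne [CM, Section 2] are as follows.

**(D)** There are integers $n_0,q\ge1$, a finite or countable set $\mathbb A$, a surjection $\psi:\mathbb A\to\{1,\dots,q\}$, and partitions
$$X_n=\bigsqcup_{p=1}^qX_{n,p},\qquad Y_n=\bigsqcup_{r\in\mathbb A}Y_{n,r}\qquad(n\ge n_0),$$
such that $f^j$ maps $Y_{j+i,r}$ bijectively onto $X_{i,\psi(r)}$ for $j\ge1$ and $i\ge n_0$.

Write $Y_n^p=\bigcup_{\psi(r)=p}Y_{n,r}$. Let $J_{j,i,p}$ be the density on $X_{i,p}$ of $f^j_*(\mu|_{Y^p_{j+i}})$, so that
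$$\int_{Y^p_{j+i}}g\circ f^j\,d\mu=\int_{X_{i,p}}g\,J_{j,i,p}\,d\mu\qquad(g\in L^\infty).\tag{1}$$

**(Y)** There are $\alpha\in(0,1]$ and $\gamma_1,\dots,\gamma_q>0$ such that $\sum_{k\ge n}\mu(Y^p_k)\sim\gamma_pn^{-\alpha}$ for each $p$.

**(K)** $a_nL^n1_Y$ converges in $L^\infty(Y)$ to a constant $K\ge0$, where $a_n=n^{1-\alpha}$ if $\alpha<1$ and $a_n=\log n$ if $\alpha=1$.

**(J)** There are constants $c_{j,i,p}>0$ such that, for each $p$ and each $\epsilon>0$,
$$\lim_{j\to\infty}\ \sum_{\epsilon j<i<j/\epsilon}\ \sup_{X_{i,p}}|J_{j,i,p}-c_{j,i,p}|=0 .$$

**Theorem 1** ([CM, Theorem 2.6]). *Under (D), (Y), (K) and (J), the map $f$ is global-local mixing.*

### Previous work

Global-local mixing was introduced by Lenci [Le]. Bonanno, Giulietti and Lenci [BGL] and Bonanno and Lenci [BL] proved it for certain full-branch maps with one neutral fixed point, using densities that remain monotone under the transfer operator. Canestrari and Lenci [CL] treated more general full-branch maps for a smaller class of observables.

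Theorem 1 applies to maps with several neutral fixed points, to non-Markovian maps and to parabolic rational maps [CM, Section 4]. In these examples (K) comes from the work of Melbourne and Terhesiu [MT] and Gouëzel [G].

The only earlier proof of Theorem 1 that we know is the one in [CM, Section 3]. It uses three convolution lemmas from [CMT] to reduce the problem to a weighted double sum. It then splits the observable and gives three separate arguments:

1. For the piecewise constant part with $\alpha<1$, it sums by parts in one index, substitutes the tail asymptotics, reverses that summation, and sums by parts in the other index.
2. For the piecewise constant part with $\alpha=1$, it uses a different argument, specific to the logarithm.
3. For the piecewise mean zero part, it applies (J).

### What is new

Let
$$Z_n=\bigcup_{k=0}^nf^{-k}Y=Y\sqcup X_1\sqcup\dots\sqcup X_n,\qquad w_n=\mu(Z_n).$$
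We prove Theorem 1 through the two implications
$$\frac1{w_n}\int_{Z_n}g\,d\mu\to\bar g\quad\Longrightarrow\quad\frac1{w_n}\int_{Z_n}g\circ f^n\,d\mu\to\bar g\quad\Longrightarrow\quad\frac1{\mu(Y)}\int_Yg\circ f^n\,d\mu\to\bar g .$$

The new ingredient is the middle average. The double sum in [CM] is awkward because it multiplies the renewal weights $1/a_{n-j}$ by the numbers $\mu(Y^p_{j+i})$, of which (Y) controls only the tail sums. The middle average contains no renewal weights, so the sum over $j$ is simply a difference of two tails. The weights enter only in the second implication, which involves a single sum.

Each implication ends with one application of Abel's inequality to a monotone sequence. There are no cases, and the observable is not split. The only ergodic-theoretic result quoted is the classical one that also underlies the passage from one $v$ to all $v$ in [BGL, BL, CM].

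**Lin's theorem** ([Li]; see [A, Theorem 1.3.3]). *If $f$ is exact, $v\in L^1$ and $\int v\,d\mu=0$, then $\|L^nv\|_1\to0$.*

The method also gives three statements not contained in [CM]. They are proved in Section 3 and are not needed for Theorem 1:

- Convergence of the middle average is necessary as well as sufficient for mixing.
- For $\alpha=1$, conditions (D) and (J) are unnecessary, and the global observables are exactly the bounded functions that mix.
- The tails may be regularly varying.

Some ingredients are shared with earlier work. The last-visit decomposition is standard in renewal theory; see [TZ] for its use in infinite ergodic theory. Identity (6) below, the restriction to $\epsilon j<i<j/\epsilon$, and the use of (J) to replace the Jacobian by a constant all appear in [CM]. The fact that monotone weights preserve infinite-volume averages underlies [BGL, BL]. We prove everything we need of these.

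## 2. Proof of Theorem 1

### Preliminaries

For $j\ge0$ let $A_j=Y\cap\{\tau>j\}$ and $t_j=\mu(A_j)$. Sort the points of $Z_n$ by the time $n-j$ of their last visit to $Y$ during $\{0,\dots,n\}$. This gives the partition $Z_n=\bigsqcup_{j=0}^nf^{-(n-j)}A_j$. Hence, for $g\in L^\infty$,
$$\int_{Z_n}g\circ f^n\,d\mu=\sum_{j=0}^nG_j,\qquad\text{where }G_j=\int_{A_j}g\circ f^j\,d\mu,\tag{2}$$
and, since $Y\subset Z_n$,
$$\int_Yg\circ f^n\,d\mu=\sum_{j=0}^n\int_{A_j}(L^{n-j}1_Y)\;g\circ f^j\,d\mu.\tag{3}$$

Taking $g=1$ in (2) gives $w_n=t_0+\dots+t_n$, and so $\mu(X_n)=t_n$. By (Y), $t_n\sim\gamma n^{-\alpha}$ with $\gamma=\sum_p\gamma_p$. Thus $w_n\uparrow\infty$, the ratio $w_n/a_n$ has a finite positive limit, and (K) becomes
$$w_nL^n1_Y\to\kappa\quad\text{in }L^\infty(Y),\text{ for some constant }\kappa\ge0.\tag{K$'$}$$
Since $t_n$ is nonincreasing, so is its running mean $w_n/(n+1)$. Hence, for $0<\epsilon<1$,
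$$w_k\ge(k+1)t_k\ \text{ for all }k,\qquad w_k\ge\epsilon w_n\ \text{ whenever }k\ge\epsilon n.\tag{4}$$

**Lemma (Abel).** *Let $(b_k)_{k\ge k_0}$ satisfy $B_n:=\sum_{k\le n}b_k=o(w_n)$. Then $\sum_{k\le n}\theta_kb_k=o(w_n)$, uniformly over all monotone sequences $\theta_{k_0},\dots,\theta_n$ in $[0,1]$.*

*Proof.* The sum equals $\theta_nB_n+\sum_{k<n}(\theta_k-\theta_{k+1})B_k$, so its modulus is at most $2\max_{k\le n}|B_k|$. This is $o(w_n)$ because $w_n\uparrow\infty$. ∎

Now let $g$ be global. After subtracting a constant and rescaling, we may assume that $\bar g=0$ and $|g|\le1$. Then
$$\sum_{i=n_0}^n\int_{X_i}g\,d\mu=o(w_n).\tag{5}$$

### Step 1: $\sum_{j\le n}G_j=o(w_n)$

Let $i\ge n_0$. We have $f^{-1}X_i=X_{i+1}\sqcup Y_{i+1}$. By (D), $f$ maps both $Y^p_{i+1}$ and $X_{i+1,p}=fY^p_{i+2}$ onto $X_{i,p}$. So $f^{-1}X_{i,p}=X_{i+1,p}\sqcup Y^p_{i+1}$. Taking measures, iterating, and using $\mu(X_k)=t_k\to0$, we get
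$$\mu(X_{i,p})=\sum_{k>i}\mu(Y^p_k).\tag{6}$$

By (1), the mean of $J_{j,i,p}$ over $X_{i,p}$ is $\bar J_{j,i,p}=\mu(Y^p_{j+i})/\mu(X_{i,p})$. Let $\nu_{i,p}$ be the measure with mass $\bar J_{j,i,p}$ at the point $j/i$, for each $j\ge1$. By (6) and (Y), it is a probability measure, and for each $s\ge0$
$$\nu_{i,p}\big((s,\infty)\big)=\frac{\mu(X_{i+\lfloor si\rfloor,p})}{\mu(X_{i,p})}\ \longrightarrow\ (1+s)^{-\alpha}=:\nu\big((s,\infty)\big)\qquad(i\to\infty).$$
The limit law $\nu$ does not depend on $p$. Its distribution function is continuous, so the convergence is uniform in $s$. Therefore
$$\delta_i:=\max_p\ \sup_{E\text{ an interval}}|\nu_{i,p}(E)-\nu(E)|\to0 .\tag{7}$$

Fix $\epsilon\in(0,1)$ and put $I=(\epsilon,1/\epsilon)$. Let $j$ be large, and split the integral $G_j$ according to $A_j=\bigsqcup_{i\ge1}Y_{j+i}$. The sets $Y_{j+i}$ with $j/i\notin I$ have total measure
$$\big(1-(1+\epsilon)^{-\alpha}+(1+1/\epsilon)^{-\alpha}+o(1)\big)\,t_j\le(2\epsilon^\alpha+o(1))\,t_j .$$
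For $j/i\in I$ we have $i>\epsilon j\ge n_0$. We apply (1) and replace $J_{j,i,p}$ by its mean. Since $\mu(X_{i,p})\le t_i\le t_{\lfloor\epsilon j\rfloor}=O(t_j)$, condition (J) bounds the total error by
$$t_{\lfloor\epsilon j\rfloor}\sum_p\ \sum_{i:\,j/i\in I}2\sup_{X_{i,p}}|J_{j,i,p}-c_{j,i,p}|=o(t_j).$$
Thus, for all large $j$,
$$\Big|G_j-\sum_{i\ge n_0:\ j/i\in I}\ \sum_p\bar J_{j,i,p}\int_{X_{i,p}}g\,d\mu\Big|\le3\epsilon^\alpha t_j .$$
Sum this over $j\le n$. With $N=\lfloor n/\epsilon\rfloor$, we obtain
$$\Big|\sum_{j\le n}G_j-\sum_{i=n_0}^N\sum_p\nu_{i,p}\big(I\cap(0,n/i]\big)\int_{X_{i,p}}g\,d\mu\Big|\le3\epsilon^\alpha w_n+O(1).$$

By (7), replacing $\nu_{i,p}$ by $\nu$ changes the double sum by at most $\sum_{i=n_0}^N\delta_it_i=o(w_N)$. It then becomes
$$\sum_{i=n_0}^N\nu\big(I\cap(0,n/i]\big)\int_{X_i}g\,d\mu .$$
The weights lie in $[0,1]$ and are nonincreasing in $i$, so this is $o(w_N)$ by (5) and the Lemma. Also $w_N\le w_n/\epsilon$ by (4). Hence
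$$\limsup_{n\to\infty}\frac1{w_n}\Big|\sum_{j\le n}G_j\Big|\le3\epsilon^\alpha .$$
Letting $\epsilon\to0$ completes Step 1.

### Step 2: if $|g|\le1$ and $\sum_{j\le n}G_j=o(w_n)$, then $g$ mixes to $0$

Fix $\epsilon\in(0,\frac12)$ and split the sum (3) at $j=(1-\epsilon)n$.

For $j\le(1-\epsilon)n$, (K$'$) and (4) give $L^{n-j}1_Y=\kappa/w_{n-j}+o(1/w_n)$ on $Y$, uniformly in $j$. Since $\sum_{j\le n}\mu(A_j)=w_n$, these terms contribute
$$\kappa\sum_{j\le(1-\epsilon)n}\frac{G_j}{w_{n-j}}+o(1).$$
This tends to $0$ by the Lemma, applied with the nondecreasing weights $\theta_j=\epsilon w_n/w_{n-j}\in[0,1]$.

For the remaining terms, put $k=n-j<\epsilon n$ and note that $j>n/2$. By (K$'$) and $0\le L^k1_Y\le1$, there is a constant $C$ such that $L^k1_Y\le C/w_k$ on $Y$ for all $k\ge0$. By (4), these terms contribute at most
$$C\,t_{\lfloor n/2\rfloor}\sum_{0\le k\le\epsilon n}\frac1{(k+1)t_k}\ \sim\ \frac{C\,t_{\lfloor n/2\rfloor}}{\alpha\,t_{\lfloor\epsilon n\rfloor}}\ \longrightarrow\ \frac{C(2\epsilon)^\alpha}{\alpha}\tag{8}$$
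in modulus, where we used $t_k\sim\gamma k^{-\alpha}$. Letting $\epsilon\to0$ gives $\int_Yg\circ f^n\,d\mu\to0$.

Finally, any $v\in L^1$ is a multiple of $1_Y$ plus a function $v_0$ of integral zero. By Lin's theorem, $|\int v_0\cdot g\circ f^n\,d\mu|\le\|L^nv_0\|_1\to0$. So $g$ mixes to $0$, and Theorem 1 is proved. ∎

## 3. Further consequences

A positive sequence $(b_n)$ is *regularly varying of index $\rho$* if $b_{\lfloor\lambda n\rfloor}/b_n\to\lambda^\rho$ for all $\lambda>0$. In this section only, we use two classical theorems of Karamata.

- **Summation** [BGT, Propositions 1.5.8 and 1.5.9a]. If $(b_n)$ is regularly varying of index $\rho\ge-1$, its partial sums are regularly varying of index $\rho+1$. If $\rho>-1$, they are asymptotic to $nb_n/(\rho+1)$.
- **Tauberian theorem** [BGT, Corollary 1.7.3]. Let $b_j,b_j'\ge0$, and suppose that the partial sums of $(b'_j)$ are regularly varying. If $\sum b_jz^j\sim\sum b'_jz^j$ as $z\uparrow1$, then $\sum_{j\le n}b_j\sim\sum_{j\le n}b'_j$.

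**Theorem 2.** *In place of (D), (Y), (K) and (J), assume that $t_n$ is regularly varying of index $-\alpha$, where $0<\alpha\le1$, and that (K$'$) holds. Let $g\in L^\infty$ and $c\in\mathbb R$.*

*(a) The function $g$ mixes to $c$ if and only if $w_n^{-1}\int_{Z_n}g\circ f^n\,d\mu\to c$.*

*(b) If $\alpha=1$, then $g$ mixes to $c$ if and only if $g$ is global with $\bar g=c$. In particular, $f$ is global-local mixing.*

*(c) If (D) and (J) hold, and $\sum_{k\ge n}\mu(Y_k^p)$ is regularly varying of index $-\alpha$ for each $p$, then $f$ is global-local mixing.*

In (c), the tails for different $p$ need not be comparable.

*Proof of (c) and of "if" in (a).* Apart from converting (K) into (K$'$), Section 2 used (Y) only for three things:

- the ratio limits for $t_n$ and $\mu(X_{n,p})$, which now hold by regular variation;
- the fact that $w_n\uparrow\infty$, which holds because $Z_n\uparrow X$ up to a null set;
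- the asymptotic equivalence in (8), which is Karamata's summation theorem with $\rho=\alpha-1$.

So both steps apply unchanged, which proves (c). Step 2 uses neither (D) nor (J). Applied to a multiple of $g-c$, together with (2), it proves "if" in (a).

*Proof of "only if" in (a).* First, $\kappa>0$. Otherwise Step 2 would give $\int_Yg\circ f^n\,d\mu\to0$ with no assumption on the $G_j$, which is false for $g=1$.

Suppose that $g$ mixes to $c$. Adding a constant, we may assume $g\ge1$, so that $c\ge1$. For $0<z<1$ put $u(z)=\sum_kz^k/w_k$. Since $w_k\le(k+1)t_0$, we have $u(z)\to\infty$ as $z\uparrow1$. So (K$'$) gives $\sum_kz^kL^k1_Y\sim\kappa u(z)$ uniformly on $Y$. Multiply (3) by $z^n$ and sum over $n$. All terms are nonnegative, so as $z\uparrow1$
$$\frac{c\,\mu(Y)}{1-z}\ \sim\ \sum_nz^n\int_Yg\circ f^n\,d\mu\ \sim\ \kappa\,u(z)\sum_jG_jz^j .$$
Dividing by the same relation for $g=1$ gives $\sum G_jz^j\sim c\sum t_jz^j$. As $w_n$ is regularly varying of index $1-\alpha$, the Tauberian theorem yields $\sum_{j\le n}G_j\sim cw_n$. By (2), this is the claim.

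*Proof of (b).* The sets $Z_n$ and $f^{-n}Z_n$ both have measure $w_n$, and their union is $Z_{2n}$. Their symmetric difference therefore has measure $2(w_{2n}-w_n)$. This is $o(w_n)$, since $w_n$ is regularly varying of index $0$. Hence
$$\int_{Z_n}g\circ f^n\,d\mu=\int_{f^{-n}Z_n}g\circ f^n\,d\mu+o(w_n)=\int_{Z_n}g\,d\mu+o(w_n).$$
The set $Z_n$ differs from $X_1\cup\dots\cup X_n$ only by $Y$, which has finite measure. So (b) follows from (a). ∎
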